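\documentclass[10pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\title{Quadratic Diameter Bounds in Branch Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{coroll}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmrk}[thm]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Gr}{\mathfrak{G}}

\begin{document}

\maketitle

\begin{abstract}
Bradford proved that several natural families of finite quotients of the Grigorchuk $2$-group and the Gupta-Sidki $p$-groups have polylogarithmic diameter with respect to every generating set. We give a short proof of his theorems, which lowers the degree of the polylogarithm to $2$ and covers all finite quotients. The diameter of a finite $p$-group is less than the nilpotency index of its augmentation ideal over $\Fp$, and this index grows by a factor of at most $p^2$ from one level of the tree to the next. No computation of the lower central or derived series is needed.
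\end{abstract}

\section{Introduction}

For a generating set $S$ of a group $G$, let $B_S(r)$ be the set of products of at most $r$ elements of $S \cup S^{-1}$. When $G$ is finite, put
\[
\diam(G,S) = \min \lbrace r : B_S(r) = G \rbrace, \qquad
\diam(G) = \max_{\langle S \rangle = G} \diam(G,S).
\]
Bradford \cite{Brad} bounded $\diam(G)$ for certain quotients of the Grigorchuk group $\Gr$ \cite{Grig80} and of the Gupta-Sidki groups $\Gamma_{(p)}$ \cite{GupSid}. We derive stronger bounds from two elementary lemmas on group algebras.

\subsection{Statement of Results}

Write $\Stab_G(n)$ for the $n$th level stabiliser of a group $G$ of tree automorphisms, $\gamma_n(G)$ for the $n$th term of its lower central series, and $\varphi = (1+\sqrt{5})/2$. The groups in the following statements are defined in subsection \ref{treesubsect}.

\begin{thm} \label{Grigthm}
For all $n \geq 1$:
\begin{itemize}
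\item[(i)] $\diam(\Gr/\Stab_{\Gr}(n)) < 4^n$;
\item[(ii)] $\diam(\Gr/\gamma_n(\Gr)) < 64\, n^{\log(4)/\log(\varphi)}$.
\end{itemize}
\end{thm}

\begin{thm} \label{GSthm}
Let $p$ be an odd prime and $K = [\Gamma_{(p)},\Gamma_{(p)}]$. For all $n \geq 1$:
\begin{itemize}
\item[(i)] $\diam(\Gamma_{(p)}/\Stab_{\Gamma_{(p)}}(n)) < p^{2n}$;
\item[(ii)] $\diam(\Gamma_{(p)}/K^{(\times p^n)}) < p^{2n+2}$;
\item[(iii)] $\diam(\Gamma_{(p)}/\gamma_n(\Gamma_{(p)})) < p^4\, n^{2\log(p)/\log(\varphi)}$.
\end{itemize}
\end{thm}

In terms of the order of the quotient, one bound serves for all of these families, and for every other finite quotient.

\begin{thm} \label{allthm}
Let $\Gamma$ be $\Gr$ (with $p=2$) or $\Gamma_{(p)}$. Every nontrivial normal subgroup $N$ of $\Gamma$ has finite index, and
\[
\diam(\Gamma/N) \leq p^{14} \big(\log_p \lvert \Gamma : N \rvert\big)^2.
\]
\end{thm}

These results imply Theorems 1.1--1.5 of \cite{Brad}, which appear in that order in the table below. Constants depending only on $p$ are omitted, and decimals are rounded. Here $C_p = 3 \cdot 4^p - 2^p(p+8)+7$, so that $C_p > 4^p > p^2$ for odd $p$.

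\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|cc|cc}
 & \multicolumn{2}{c|}{Bound in $n$} & \multicolumn{2}{c}{Degree in $\log \lvert G \rvert$} \\
$G$ & \cite{Brad} & Here & \cite{Brad} & Here \\ \hline
$\Gr/\Stab_{\Gr}(n)$ & $35^n$ & $4^n$ & $5.129$ & $2$ \\
$\Gr/\gamma_n(\Gr)$ & $n^{5.129}$ & $n^{2.881}$ & $5.129$ & $2$ \\
$\Gamma_{(p)}/\Stab_{\Gamma_{(p)}}(n)$ & $C_p^n$ & $p^{2n}$ & $\log_p C_p$ & $2$ \\
$\Gamma_{(p)}/K^{(\times p^n)}$ & $C_p^n$ & $p^{2n}$ & $\log_p C_p$ & $2$ \\
$\Gamma_{(3)}/\gamma_n(\Gamma_{(3)})$ & $n^{5.343}$ & $n^{4.566}$ & $4.287$ & $2$
\end{tabular}
\end{center}

The bounds for level stabilisers do not depend on the branch structure, and the same argument gives a general statement.

\begin{thm} \label{permthm}
Every $p$-subgroup $G$ of $\Sym(k)$ satisfies $\diam(G) < k^2$.
\end{thm}

This includes the Sylow $p$-subgroups of $\Sym(p^n)$, which are singled out in \cite{Brad} as apparently beyond the method used there.

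\subsection{Background and Structure of the Paper}

A theorem of Babai and Seress \cite{BabSer} on transitive permutation groups gives the bound $\exp(O_p(n^3))$ for the quotients by level stabilisers. Bradford reached polylogarithmic bounds through the Solovay-Kitaev procedure. He approximates elements of deep subgroups by explicit commutators and squares, with separate calculations for $p=2$, $p=3$, $p=5$ and $p \geq 7$. He also uses the descriptions of the lower central series of $\Gr$ and $\Gamma_{(3)}$ from \cite{Bar05,BarGri,Roz}.

The simplest earlier route that we know is the following recent theorem of Eberhard, Maini, Sabatini and Tracey. We quote it only for comparison.

\begin{thm}[\cite{EMST} Theorem 1.2]
Let $G$ be a finite soluble group of derived length $L$, and let $\varepsilon_0$ be the largest exponent of a factor of its derived series. Then $\diam(G) \leq \varepsilon_0 4^{L-1} (\log_2 \lvert G \rvert)^2$.
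\end{thm}

Their proof builds short generating sets for the successive derived subgroups, using commutators and a version of Milnor's lemma on normal closures, and then adds up the contributions of the abelian factors. To apply it one estimates the order, the derived length and the exponent. For level stabilisers the obvious estimates give $O_p((4p^3)^n)$, which already improves on \cite{Brad}. The same paper shows that soluble transitive subgroups of $\Sym(k)$ have diameter $O(k^5)$.

Both of these approaches construct short words and keep track of their lengths down a chain of subgroups. We instead bound the diameter, once, by the nilpotency index $t(G)$ of the augmentation ideal of $\Fp[G]$. Generating sets then play no further part. The advantage of $t$ is that it cannot increase on passing to a subgroup. So the embedding of the first level stabiliser in a direct power can be used without knowing anything about its image, and the induction on the level takes one line. The method is confined to $p$-groups, unlike that of \cite{EMST}, and it supplies no efficient algorithm for finding short words, unlike that of \cite{Brad}.

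The tools are classical. Lemma \ref{diamlem} is the finite form of Grigorchuk's comparison between word growth and powers of the augmentation ideal \cite{Grig89} (see also \cite{BarGri}). We prove it by the expansion that Olson \cite{Olson} used for the Davenport constant of abelian $p$-groups, and Dimitrov \cite{Dim} for its ordered analogue in nonabelian $p$-groups. Relations between Davenport constants and diameters are studied in \cite{ACDS,CDS}. The inequalities of Lemma \ref{tlem} are standard in the theory of $t(G)$, for which see Jennings \cite{Jen} and Wallace \cite{Wal}. Our contribution is to combine them along the tree to bound diameters. All the lemmas are proved below.

Section \ref{prelimsect} contains the two lemmas on $t(G)$ and the background on the groups. Section \ref{levelsect} carries out the induction on the level. Section \ref{normalsect} transfers the resulting bound to the lower central series and to arbitrary normal subgroups. Sections \ref{gapsect} and \ref{growthsect} record consequences for random walks and for growth.

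\section{Preliminaries} \label{prelimsect}

Groups act on the right, $g^h = h^{-1}gh$ and $[g,h] = g^{-1}h^{-1}gh$. The direct product of $k$ copies of $H$ is written $H^{(\times k)}$. For finite $G$ we have $\diam(G/N) \leq \diam(G)$, by taking full preimages of generating sets.

\subsection{The Augmentation Ideal}

Let $G$ be a finite $p$-group. The \emph{augmentation ideal} $I(G)$ of $\Fp[G]$ is the span of the elements $g-1$, for $g \in G$. Let $t(G)$ be the least $m \geq 1$ with $I(G)^m = 0$. Thus $t(1)=1$, and Lemma \ref{tlem} will show that $t(G)$ is always finite.

\begin{lem} \label{diamlem}
$\diam(G) < t(G)$.
\end{lem}

\begin{proof}
Suppose that $g = s_1 \cdots s_m$ with $m \geq t(G)$. Then
\[
(s_1 - 1)(s_2 - 1) \cdots (s_m - 1) = 0.
\]
Expanding, we find that $g$ is a linear combination of the products $s_{i_1} \cdots s_{i_r}$ with $i_1 < \cdots < i_r$ and $0 \leq r<m$. Since $G$ is a basis of $\Fp[G]$, one of these products equals $g$. Hence a shortest word for $g$, in any generating set, has length less than $t(G)$.
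\end{proof}

\begin{lem} \label{tlem}
Let $G$ and $H$ be finite $p$-groups.
\begin{itemize}
\item[(i)] If $H \leq G$, then $t(H) \leq t(G)$.
\item[(ii)] $t(G \times H) \leq t(G) + t(H)$.
\item[(iii)] If $H \vartriangleleft G$ has index $p$, then $t(G) \leq p \, t(H)$.
\end{itemize}
In particular $t(G) \leq \lvert G \rvert$.
\end{lem}

\begin{proof}
Part (i) holds because $I(H) \subseteq I(G)$. For the other parts, note that if $N$ is a normal subgroup of a group with group algebra $R$, then $I(N)R = R\,I(N)$. Hence $I(N)R$ is a two-sided ideal whose $t(N)$th power is zero.

(ii) Let $R = \Fp[G \times H]$. The identity $gh-1 = (g-1)h + (h-1)$ shows that $I(G \times H) = I(G)R + I(H)R$. A product of $t(G)+t(H)$ factors, each from one of these two ideals, has at least $t(G)$ factors from the first or at least $t(H)$ from the second. It is therefore zero.

(iii) Let $R = \Fp[G]$. Then $R/I(H)R \cong \Fp[G/H] \cong \Fp[X]/(X-1)^p$, and the image of $I(G)$ is generated by $X-1$. So $I(G)^p \subseteq I(H)R$, whence $I(G)^{p\,t(H)} = 0$.

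The last assertion follows from (iii) by induction on $\lvert G \rvert$.
\end{proof}

\subsection{Groups Acting on Regular Rooted Trees} \label{treesubsect}

Let $\mathcal{T}$ be the rooted tree of finite words over $\lbrace 0, \ldots, p-1 \rbrace$. Its $n$th \emph{level} consists of the words of length $n$. For $G \leq \Aut(\mathcal{T})$, the pointwise stabiliser of this level in $G$ is $\Stab_G(n)$.

The tuple $(g_0, \ldots, g_{p-1})$ denotes the automorphism $iw \mapsto i w^{g_i}$. More generally, for $H \leq \Aut(\mathcal{T})$ we identify $H^{(\times p^n)}$ with the group of automorphisms that fix level $n$ and act as an element of $H$ on each subtree rooted there. Let $a$ be the automorphism that adds $1$ modulo $p$ to the first letter of a word. Then
\[
(g_0, \ldots, g_{p-1})^a = (g_{p-1}, g_0, \ldots, g_{p-2}).
\]
Each group below has a generator called $b$. We put $x = [a,b]$ and let $K$ be the normal closure of $x$ in that group.

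\subsubsection{The Grigorchuk $2$-Group}

Here $p=2$ and $\Gr = \langle a,b,c,d \rangle$, where
\[
b = (a,c), \qquad c = (a,d), \qquad d = (1,b).
\]
The elements $1,b,c,d$ form a Klein four-group (\cite{dlHa} Chapter VIII). Since $(ad)^2 = (b,b)$, the group $\langle a,d \rangle$ is dihedral of order $8$. Modulo $K$ the involution $b$ is central, so $\lvert \Gr : K \rvert$ divides $16$.

\subsubsection{The Gupta-Sidki $p$-Groups}

Here $p$ is odd and $\Gamma_{(p)} = \langle a,b \rangle$, where
\[
b = (a,a^{-1},1,\ldots,1,b).
\]
Both generators have order $p$. So $K$ is the derived subgroup, and its index divides $p^2$.

\subsubsection{The Branch Structure}

From now on $\Gamma$ is any one of these groups, and $K_n = K^{(\times p^n)}$. The definitions show that $\Gamma \leq \Gamma^{(\times p)} \rtimes \langle a \rangle$. Hence $\Stab_\Gamma(1)$ is a normal subgroup of index $p$ in $\Gamma$, and
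\[
K \leq \Stab_\Gamma(1) \leq \Gamma^{(\times p)}.
\]
This is all that the bounds $4^n$ and $p^{2n}$ for level stabilisers require.

Every generator of $\Gamma$ occurs as a coordinate of an element of $\Stab_\Gamma(1)$, and $a$ permutes the coordinates cyclically. So each coordinate projection $\Stab_\Gamma(1) \rightarrow \Gamma$ is onto. By induction, $\Gamma$ is transitive on every level. It also follows that:
\begin{itemize}
\item[($*$)] if $M \vartriangleleft \Gamma$ contains $(y,1,\ldots,1)$, where $y$ has normal closure $K$ in $\Gamma$, then $K_1 \leq M$.
\end{itemize}

The first assertion of the next lemma is the well-known fact that $\Gamma$ branches over $K$. The same calculation, which is of a standard kind, yields the second. The identity used for $\Gr$ appears in the proof of \cite{Brad} Lemma 3.5.

\begin{lem} \label{branchlem}
The $K_n$ form a descending chain of normal subgroups of $\Gamma$, and $K_{n+2} \leq [K_n,K_{n+1}]$ for all $n \geq 0$.
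\end{lem}

\begin{proof}
Let $P$ be the image of $K$ under a coordinate projection. It does not depend on the coordinate, since $K^a = K$. It is normal in $\Gamma$, since $\Stab_\Gamma(1)$ projects onto $\Gamma$. We claim that
\begin{equation} \label{PKeqn}
K_1 \leq [P,K].
\end{equation}

In $\Gr$ we have $x = (ca,ac)$, so $ca \in P$. Now
\[
[ca,x] = (ac,ca)^{ca}\, x = (ca,bad)^a\, x = (bad,ca)(ca,ac) = (x^{-1},1),
\]
and ($*$) gives (\ref{PKeqn}).

In $\Gamma_{(p)}$ the first two coordinates of $x = (b^a)^{-1}b$ are $b^{-1}a$ and $a^{-2}$, so $P = \Gamma$. Put
\[
u = b\,b^a =
\begin{cases}
(ab,1,ba^{-1}) & \text{if } p=3, \\
(ab,1,a^{-1},1,\ldots,1,b) & \text{if } p \geq 5,
\end{cases}
\]
and let $z$ be the last coordinate of $u$. Only in the first coordinate are $u$ and $u^a$ both nontrivial. Therefore
\[
([ab,z],1,\ldots,1) = [u,u^a] = [u,[u,a]] \in [\Gamma,K].
\]
The elements $ab$ and $z$ generate $\Gamma$ (for $p=3$, note that $z \cdot ab = b^2$). So their commutator has normal closure $K$, and ($*$) again gives (\ref{PKeqn}).

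By (\ref{PKeqn}) we have $K_1 \leq K$, and so $K_{n+1} \leq K_n$ for all $n$. If $K_n \vartriangleleft \Gamma$, then $K_{n+1} = K_n^{(\times p)}$ is normalised by $\Gamma^{(\times p)}$ and by $a$, hence by $\Gamma$. Finally, taking commutators of $K$ with one factor of $K_1$ at a time gives
\[
[K,K_1] \geq [P,K]^{(\times p)} \geq K_1^{(\times p)} = K_2.
\]
Taking the direct product of $p^n$ copies of this inclusion completes the proof.
\end{proof}

\section{Proofs by Induction on the Level} \label{levelsect}

\begin{propn} \label{keypropn}
Let $(N_n)_{n \geq 0}$ be either $(\Stab_\Gamma(n))_{n \geq 0}$ or $(K_n)_{n \geq 0}$. Then $\Gamma/N_n$ is a finite $p$-group, and
\[
\diam(\Gamma/N_n) < t(\Gamma/N_n) \leq \lvert \Gamma : N_0 \rvert \, p^{2n}.
\]
\end{propn}

\begin{proof}
The group $\Gamma/N_0$ is a finite $p$-group, so $t(\Gamma/N_0) \leq \lvert \Gamma : N_0 \rvert$. For either sequence, $N_{n+1}$ is the kernel of the natural map $\Stab_\Gamma(1) \rightarrow (\Gamma/N_n)^{(\times p)}$. Thus $\Gamma/N_{n+1}$ has a normal subgroup of index $p$ that embeds in $(\Gamma/N_n)^{(\times p)}$. By induction it is a finite $p$-group, and Lemma \ref{tlem} gives
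\[
t(\Gamma/N_{n+1}) \leq p \; t\big((\Gamma/N_n)^{(\times p)}\big) \leq p^2 \, t(\Gamma/N_n).
\]
This proves the second inequality. The first is Lemma \ref{diamlem}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{Grigthm} (i) and \ref{GSthm} (i), (ii)]
Apply Proposition \ref{keypropn}, noting that $\Stab_\Gamma(0) = \Gamma$ and $\lvert \Gamma_{(p)} : K \rvert \leq p^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{permthm}]
By Lemma \ref{diamlem} it is enough to show that $t(G) \leq k^2$. This is clear for $k=1$. For $k>1$ we use induction and Lemma \ref{tlem}. If $G$ is intransitive, it embeds in a product of $p$-groups of degrees $j$ and $k-j$, with $0<j<k$. Then $t(G) \leq j^2 + (k-j)^2 \leq k^2$. If $G$ is transitive, a maximal subgroup containing a point stabiliser is normal of index $p$, and has $p$ orbits of size $k/p$. Then $t(G) \leq p \cdot p\,(k/p)^2 = k^2$.
\end{proof}

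\section{Proofs for the Remaining Quotients} \label{normalsect}

To bound $\diam(\Gamma/N)$, it now suffices to find a subgroup $K_m$ inside $N$.

\begin{proof}[Proof of Theorems \ref{Grigthm} (ii) and \ref{GSthm} (iii)]
Write $\gamma_i = \gamma_i(\Gamma)$. Let $f_0 = 1$, $f_1 = 2$ and $f_{m+2} = f_m + f_{m+1}$, so that $f_m \geq \varphi^m$. We have $K_1 \leq K_0 \leq \gamma_2$ and $[\gamma_i,\gamma_j] \leq \gamma_{i+j}$. Hence Lemma \ref{branchlem} and induction give $K_m \leq \gamma_{f_m}$ for all $m$.

Take $m = \lceil \log(n)/\log(\varphi) \rceil$. Then $K_m \leq \gamma_n$, and by Proposition \ref{keypropn},
\[
\diam(\Gamma/\gamma_n) < \lvert \Gamma : K \rvert \, p^{2m} \leq \lvert \Gamma : K \rvert \, p^2 \, n^{2\log(p)/\log(\varphi)}. \qedhere
\]
\end{proof}

For an arbitrary normal subgroup we use the usual double commutator argument, by which branch groups such as these are shown to be just-infinite \cite{Grig00}.

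\begin{proof}[Proof of Theorem \ref{allthm}]
We may assume that $N \neq \Gamma$. As $N \neq 1$, there is a largest $m \geq 0$ with $N \leq \Stab_\Gamma(m)$.

Let $v$ be any vertex of level $m+1$. Since $\Gamma$ is transitive on this level and $N$ is normal, some $g \in N$ moves $v$. Let $h$ and $k$ lie in the factor of $K_{m+1}$ at $v$. Then $(h^{-1})^g$ is supported on the subtree at $v^g$, so it commutes with $h$ and $k$. Therefore
\[
[h,k] = [(h^{-1})^g h,k] = [[g,h],k] \in N.
\]
It follows that $N \geq [K_{m+1},K_{m+1}]$, and so $N \geq K_{m+3}$ by Lemma \ref{branchlem}. By Proposition \ref{keypropn}, $\Gamma/N$ is a finite $p$-group and
\[
\diam(\Gamma/N) < \lvert \Gamma : K \rvert \, p^{2m+6} \leq p^{14} (p^{m-2})^2.
\]

It remains to check that $\log_p \lvert \Gamma : N \rvert \geq p^{m-2}$. For $m<2$ this holds because $N \neq \Gamma$. Suppose that $m \geq 2$. The first coordinate of $x$ is $ca$ or $b^{-1}a$, so $K$ induces a nontrivial $p$-group $Q$ on level $2$. Hence $K_{m-2}$ induces $Q^{(\times p^{m-2})}$ on level $m$, and
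\[
\lvert \Gamma : N \rvert \geq \lvert \Gamma : \Stab_\Gamma(m) \rvert \geq p^{p^{m-2}}. \qedhere
\]
\end{proof}

Each of $\Stab_\Gamma(n)$, $K_n$ and $\gamma_n(\Gamma)$ contains some $K_m$, and so is nontrivial. Theorem \ref{allthm} therefore applies to every row of the table in the introduction.

\begin{rmrk}
The factors $\gamma_n(\Gr)/\gamma_{n+1}(\Gr)$ are known to have bounded order \cite{BarGri,Roz}, so $\log \lvert \Gr : \gamma_n(\Gr) \rvert = O(n)$. If one quotes this fact, Theorem \ref{allthm} sharpens Theorem \ref{Grigthm} (ii) to $\diam(\Gr/\gamma_n(\Gr)) = O(n^2)$.
\end{rmrk}

\section{Spectral Gap and Mixing Time} \label{gapsect}

As in \cite{Brad} Section 6, diameter bounds give estimates for random walks. Let $S$ be a symmetric generating set of a nontrivial finite group $G$. The \emph{spectral gap} $\epsilon(G,S)$ is the difference between the two largest eigenvalues of the normalised adjacency operator of the Cayley graph. Diaconis and Saloff-Coste \cite{DiaSaCo} showed that
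\[
\epsilon(G,S) \geq \big(\lvert S \rvert \diam(G,S)^2\big)^{-1}.
\]
Let the \emph{mixing time} $\mu(G,S)$ be the first time at which the lazy random walk is within $1/(2\lvert G \rvert)$ of the uniform distribution in the $\ell^\infty$-norm. After $l$ steps this distance is at most $(1-\epsilon(G,S)/2)^l$. Theorem \ref{allthm} thus yields the following.

\begin{coroll}
If $G$ is a nontrivial finite quotient of $\Gamma$ and $S$ is a symmetric generating set of $G$, then
\[
\epsilon(G,S) = \Omega_p\big(\lvert S \rvert^{-1} (\log \lvert G \rvert)^{-4}\big), \qquad
\mu(G,S) = O_p\big(\lvert S \rvert (\log \lvert G \rvert)^{5}\big).
\]
\end{coroll}

\section{Growth in Branch Groups} \label{growthsect}

Let $S$ be a finite generating set of $\Gamma$ and let $r \geq p^4$. Choose $n \geq 2$ with $p^{2n} \leq r < p^{2n+2}$. The ball $B_S(r)$ maps onto $\Gamma/\Stab_\Gamma(n)$, whose order is at least $p^{p^{n-2}}$. So
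\[
\log_p \lvert B_S(r) \rvert \geq p^{-3} \sqrt{r}.
\]
This recovers, for these groups, Grigorchuk's lower bound with exponent $1/2$ \cite{Grig89}. The diameter bounds of \cite{Brad} lead to an exponent of about $0.195$ for $\Gr$.

In the other direction, Bartholdi \cite{Bar98} proved that $\log \lvert B_S(r) \rvert = O(r^{0.768})$ in $\Gr$. The degree $2$ in Theorem \ref{allthm} therefore cannot be lowered below $1.3$ for $\Gr$. We do not know the optimal degree.

\begin{thebibliography}{99}

\bibitem{ACDS} R. Andr\'as, K. Cziszter, M. Domokos and I. Sz\"oll\H{o}si, The directed Cayley diameter and the Davenport constant, arXiv:2401.04607.

\bibitem{BabSer} L. Babai and \'A. Seress, On the diameter of permutation groups, \emph{European J. Combin.} 13 (1992), 231--243.

\bibitem{Bar98} L. Bartholdi, The growth of Grigorchuk's torsion group, \emph{Internat. Math. Res. Notices} (1998), no. 20, 1049--1054.

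\bibitem{Bar05} L. Bartholdi, Lie algebras and growth in branch groups, \emph{Pacific J. Math.} 218 (2005), 241--282.

\bibitem{BarGri} L. Bartholdi and R. I. Grigorchuk, Lie methods in growth of groups and groups of finite width, in \emph{Computational and Geometric Aspects of Modern Algebra}, London Math. Soc. Lecture Note Ser. 275 (2000), 1--27.

\bibitem{Brad} H. Bradford, Uniform diameter bounds in branch groups, arXiv:1703.05852.

\bibitem{CDS} K. Cziszter, M. Domokos and I. Sz\"oll\H{o}si, The Noether numbers and the Davenport constants of the groups of order less than 32, arXiv:1702.02997.

\bibitem{DiaSaCo} P. Diaconis and L. Saloff-Coste, Comparison techniques for random walk on finite groups, \emph{Ann. Probab.} 21 (1993), 2131--2156.

\bibitem{Dim} V. Dimitrov, On the strong Davenport constant of nonabelian finite $p$-groups, \emph{Math. Balkanica} 18 (2004).

\bibitem{EMST} S. Eberhard, E. Maini, L. Sabatini and G. Tracey, Diameter bounds for arbitrary finite groups and applications, arXiv:2604.15303.

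\bibitem{Grig80} R. I. Grigorchuk, On Burnside's problem on periodic groups, \emph{Funktsional. Anal. i Prilozhen.} 14 (1980), 53--54.

\bibitem{Grig89} R. I. Grigorchuk, On the Hilbert-Poincar\'e series of graded algebras associated with groups, \emph{Mat. Sb.} 180 (1989), 207--225.

\bibitem{Grig00} R. I. Grigorchuk, Just infinite branch groups, in \emph{New Horizons in pro-$p$ Groups}, Progr. Math. 184 (2000), 121--179.

\bibitem{GupSid} N. Gupta and S. Sidki, On the Burnside problem for periodic groups, \emph{Math. Z.} 182 (1983), 385--388.

\bibitem{dlHa} P. de la Harpe, \emph{Topics in Geometric Group Theory}, University of Chicago Press, 2000.

\bibitem{Jen} S. A. Jennings, The structure of the group ring of a $p$-group over a modular field, \emph{Trans. Amer. Math. Soc.} 50 (1941), 175--185.

\bibitem{Olson} J. E. Olson, A combinatorial problem on finite Abelian groups, I, \emph{J. Number Theory} 1 (1969), 8--10.

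\bibitem{Roz} A. V. Rozhkov, Lower central series of a group of tree automorphisms, \emph{Math. Notes} 60 (1996), 165--174.

\bibitem{Wal} D. A. R. Wallace, Lower bounds for the radical of the group algebra of a finite $p$-soluble group, \emph{Proc. Edinburgh Math. Soc.} 16 (1968), 127--134.

\end{thebibliography}

\end{document}
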